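\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Lem}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Th]{Remark}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Ex}{Example}
\newtheorem{Prob}{Problem}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Pp}{\mathbb P}
\newcommand{\T}{\mathbb T}
\newcommand{\G}{\Gamma}
\newcommand{\D}{\Delta}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\m}{\mathfrak m}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\lc}{\operatorname{lc}}
\newcommand{\step}[1]{\smallskip\noindent{\it #1}}

\begin{document}

\title{A Cayley--Bacharach theorem for sparse polynomial systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
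We study the isolated common zeroes of Laurent polynomials $f_1,\dots,f_n$ whose Newton polytopes lie in dilates of a lattice polytope $\D$. We bound from below the number of these zeroes at which any values can be interpolated by a polynomial supported in the interior of a given dilate of $\D$. The bound involves the least volumes of lattice projections of $\D$. It requires no genericity, holds in every characteristic, and is sharp up to an error inversely proportional to the lattice width. We give applications to the classical Cayley--Bacharach problem, to toric complete intersection codes, and to the gonality of curves.
\end{abstract}

\maketitle

\section{Introduction}

Fix an $n$-dimensional lattice polytope $\D$ and numbers $d_1\geq\dots\geq d_n>0$. Consider Laurent polynomials $f_1,\dots,f_n$ supported in $d_1\D,\dots,d_n\D$, and let $Z_f$ be the set of their isolated common zeroes in the torus $\T^n$.

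For a generic system, Khovanskii's toric Euler--Jacobi theorem \cite{Kh1} says that the global residue vanishes on polynomials supported in the interior of $(d_1+\dots+d_n)\D$. This is a linear relation among their values on $Z_f$, and it is the only one. Soprunov \cite{So1} deduced from it a sparse interpolation theorem, on which his algorithm for global residues rests. Below this critical degree there are many relations. The main question is then how few points a relation can involve, since interpolation is possible on every smaller subset of $Z_f$.

For dense complete intersections the answer was conjectured by Eisenbud, Green and Harris \cite{EGH}. Special cases were proved in \cite{CDS,HLU}, among others, and in characteristic zero the conjecture follows from the recent preprint \cite{OAI}. In the sparse case much less is known. The bounds of \cite{So2} either are linear in the degree or assume that $Z_f$ is in general position. D'Andrea and Dickenstein \cite{DD} treat systems with zeroes at infinity, in the critical degree.

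In this paper we answer the question for every $\D$, up to an error term. Let $\delta_j$ be the least normalized volume of a $j$-dimensional lattice projection of $\D$, so that $w=\delta_1$ is the lattice width. Write $\rho=d_1+\dots+d_{j-1}+e$ with $0<e\leq d_j$. We show that a relation on the interior of $\rho\D$ involves at least
$$(e-C/w)\,d_1\cdots d_{j-1}\,\delta_j$$
points, where $C$ depends only on $n$, and that the main term is sharp (Theorem~\ref{T:main}). Moreover, a relation with a comparable number of points lies on a $j$-dimensional variety of small degree (Theorem~\ref{T:inverse}). The system may have multiple roots, zeroes at infinity, and components of positive dimension. Because such components are allowed, the result goes beyond the setting of \cite{EGH,OAI} even for dense systems (Theorem~\ref{T:dense}).

Section~\ref{S:convex} produces equations of small degree from estimates for Hilbert functions. This part is in the spirit of Chardin and Philippon \cite{CP}, who work in $\Pp^n$ and up to constant factors. The sharp constant is obtained in Section~\ref{S:charp}. There we separate points by the trace of Frobenius, an idea used in \cite{Fe,MS}, and we control the unwanted components by a supporting hyperplane of a Newton--Okounkov body \cite{KK,LM}. The two parts are combined in Section~\ref{S:proof}.

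Throughout, $K$ is an algebraically closed field and $\T^n=(K-\{0\})^n$. The letter $C$, with or without an index, denotes a positive constant depending only on $n$. Its value may change from line to line.

\section{Interpolation in $\Pp^n$ and the Cayley--Bacharach problem}

We first recall the dense case. Let $Z\subset\Pp^n$ be the set of isolated common zeroes of $n$ forms of degrees $d_1\geq\dots\geq d_n$.

\begin{Prob}
How small can a subset $\G\subseteq Z$ be if it fails to impose independent conditions on forms of degree $m$?
\end{Prob}

Write
\begin{equation}\label{e:m}
m=(d_1-1)+\dots+(d_{j-1}-1)+b-2,\qquad 2\leq b\leq d_j.
\end{equation}
Suppose $Z$ is a $d_1\times\dots\times d_n$ grid. A subgrid of size $d_1\times\dots\times d_{j-1}\times b$ is a complete intersection in $\Pp^j$, so by the Euler--Jacobi theorem it imposes dependent conditions in degree $m$. The generalized Cayley--Bacharach conjecture (cf.\ \cite[Conjecture CB12]{EGH}) says that there is no smaller example when the forms have finitely many common zeroes. Cayley--Bacharach properties in the presence of excess components were studied in \cite{EL}. We prove that for large $b$ such components do not affect the bound.

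\begin{Th}\label{T:dense}
Let $m$ be as in \eqref{e:m} with $b\geq C$. If $\G\subseteq Z$ fails to impose independent conditions on forms of degree $m$, then $|\G|\geq b\,d_1\cdots d_{j-1}$. In the case of equality $\G$ lies in a $j$-plane.
\end{Th}

We will deduce this from the sparse theorem at the end of the next section.

\section{Interpolation in $\T^n$ and lattice projections}

For a convex set $Q\subset\R^n$ let $Q^\circ$ be its interior, and let $S_Q$ be the space of Laurent polynomials in $t_1,\dots,t_n$ supported in $Q$. Put
$$\delta_j=\min_\pi\ j!\,\Vol_j(\pi\D),\qquad w=\delta_1,$$
where $\pi$ runs over the surjective homomorphisms $\Z^n\to\Z^j$. For a variety $V\subseteq\T^n$ of pure dimension $k$, let $\deg V$ be the degree of its closure in the polarized toric variety of $\D$. Equivalently,
\begin{equation}\label{e:deg}
\deg V=\lim_{s\to\infty}\frac{k!}{s^k}\dim\big(S_{s\D}|_V\big).
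\end{equation}

Let $d_1\geq\dots\geq d_n>0$ be real numbers, and let each $f_i$ be supported in a translate of $d_i\D$. We make no other assumption on the system. Fix
$$\rho=d_1+\dots+d_{j-1}+e,\qquad 1\leq j\leq n,\quad 0<e\leq d_j.$$

\begin{Def}
A non-empty finite set $\G\subset\T^n$ is an {\it Euler--Jacobi set of degree $\rho$} if there are a translate $Q$ of $\rho\D$ and non-zero constants $c_a$ such that
$$\sum_{a\in\G}c_a\,h(a)=0\quad\text{for all }h\in S_{Q^\circ}.$$
\end{Def}

\begin{Th}\label{T:main} (Sparse Cayley--Bacharach)
\begin{enumerate}
\item Every Euler--Jacobi set $\G\subseteq Z_f$ of degree $\rho$ satisfies
\begin{equation}\label{e:main}
|\G|\geq(e-C/w)\,d_1\cdots d_{j-1}\,\delta_j.
\end{equation}
For $j=n$ the term $C/w$ can be omitted.
\item Let $K=\C$, $d_n\geq C/w$ and $e\leq d_j-C/w$. Then for some system, $Z_f$ contains an Euler--Jacobi set of degree $\rho$ with at most $(e+C/w)\,d_1\cdots d_{j-1}\,\delta_j$ points.
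\end{enumerate}
\end{Th}

The sets in (2) lie on $j$-dimensional subtori. The next theorem shows that all examples of comparable size have a similar structure.

\begin{Th}\label{T:inverse}
Let $\kappa\geq1$ and $e\geq 2C\kappa/w$. Let $\G\subseteq Z_f$ be an Euler--Jacobi set of degree $\rho$ with $|\G|\leq\kappa\,e\,d_1\cdots d_{j-1}\delta_j$. Then $\G$ lies on a variety $W\subseteq\T^n$ of pure dimension $j$ such that
$$|\G|\geq(e-C\kappa/w)\,d_1\cdots d_{j-1}\deg W.$$
\end{Th}

For $j=1$, related results appear in \cite{Ba,LSU}, and the role of the lattice width is shown in \cite{LS}. We postpone the proofs to Section~\ref{S:proof} and turn to the consequences.

\begin{Cor} (Sparse interpolation)
If $\G\subseteq Z_f$ has fewer than $(e-C/w)\,d_1\cdots d_{j-1}\delta_j$ points, then every function $\G\to K$ is the restriction of a polynomial supported in $(\rho\D)^\circ$.
\end{Cor}

\begin{proof}
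Otherwise the values of these polynomials satisfy a non-trivial linear relation, whose support is an Euler--Jacobi set.
\end{proof}

\begin{Cor}\label{C:codes}
Let the $d_i$ be integers, let $f_i$ have Newton polytope $d_i\D$, and suppose $|Z_f|=d_1\cdots d_n\delta_n$. If $g$ is supported in $(d_1+\dots+d_n-\rho)\D$ and does not vanish on all of $Z_f$, then $g$ is non-zero at no fewer than $(e-C/w)\,d_1\cdots d_{j-1}\delta_j$ points of $Z_f$.
\end{Cor}

\begin{proof}
Let $J=\det(t_l\,\partial f_i/\partial t_l)$. The toric Euler--Jacobi theorem (\cite{Kh1}, and \cite{Ku} in any characteristic) gives $\sum_{a\in Z_f}g(a)h(a)/J(a)=0$ for $h\in S_{(\rho\D)^\circ}$. So the points where $g\neq0$ form an Euler--Jacobi set of degree $\rho$.
\end{proof}

Over finite fields this bounds the minimum distance of the toric complete intersection codes of \cite{So2}, with no general position hypothesis.

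\begin{Ex}
Let $\D=[0,a]^3$ and $d_1=d_2=d_3=1$. Then $\delta_1=a$, $\delta_2=2a^2$ and $\delta_3=6a^3$. Polynomials supported in $(2\D)^\circ$ therefore interpolate on any $2a^2-O(a)$ isolated solutions. If we regard the $f_i$ as dense polynomials of degree $3a$, the dense bound gives only about $2a$.
\end{Ex}

\begin{Ex}
For the standard simplex all $\delta_j$ equal $1$. Up to a monomial factor, $S_{((m+n+1)\D)^\circ}$ is the space of polynomials of degree at most $m$. The subgrid of the previous section is thus an Euler--Jacobi set with $e=b+n-j$ and $(e-n+j)\,d_1\cdots d_{j-1}$ points. So for $j<n$ the error term in \eqref{e:main} is needed.
\end{Ex}

\begin{Rem}
Any Newton polytopes can be enclosed in dilates of a single polytope, so \eqref{e:main} applies to every system. We claim sharpness only for the class of all systems supported in $d_1\D,\dots,d_n\D$. We do not determine the sharp constant for prescribed polytopes of different shapes.
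\end{Rem}

\begin{proof}[Proof of Theorem~\ref{T:dense}]
We may assume that $\G$ is a minimal dependent set, that $|\G|\leq b\,d_1\cdots d_{j-1}$, and that $\G\subset\T^n$. Let $\D$ be the standard simplex. Then $\G$ is an Euler--Jacobi set of degree $m+n+1$, hence also of degree $d_1+\dots+d_{j-1}+b$. By Theorem~\ref{T:inverse} it lies on a $j$-dimensional variety of degree at most $b/(b-C)$. For large $b$ this is less than $2$, so $\G$ lies in a $j$-plane.

For $i=j,\dots,1$ choose a general form of degree $d_i$ in the ideal generated by the last $n-i+1$ given forms. The zero set of this ideal has dimension at most $i-1$ at the points of $\G$. Hence these points are isolated zeroes of the $j$ new forms on the $j$-plane. Since $m+j+1=d_1+\dots+d_{j-1}+b$, the last assertion of Theorem~\ref{T:main}(1), applied in $\Pp^j$, gives $|\G|\geq b\,d_1\cdots d_{j-1}$.
\end{proof}

\section{Some convex geometry}\label{S:convex}

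We start by choosing coordinates. By John's theorem, after a translation $E\subseteq\D\subseteq nE$ for an ellipsoid $E$ centered at the origin. A reduced basis of $\Z^n$ for the norm defined by $E$ has orthogonality defect at most $C$. In this basis
\begin{equation}\label{e:box}
B\subseteq\D\subseteq CB,\qquad B=\prod_{i=1}^n[-\omega_i,\omega_i],\quad 0<\omega_1\leq\dots\leq\omega_n.
\end{equation}
Projecting to the first $k$ coordinates we get
\begin{equation}\label{e:delta}
\delta_k\leq C\omega_1\cdots\omega_k.
\end{equation}

Theorems~\ref{T:main} and~\ref{T:inverse} do not change if $\D$ is multiplied by a positive real number and the $d_i$ and $e$ are divided by it. So from now on {\it we assume $\omega_1=1$}. Then $w\leq C$, and it is enough to prove both theorems with $C$ in place of $C/w$. Since $\D\supseteq[-1,1]^n$, every translate of $s\D$ lies in a lattice translate of $(s+1)\D$, and for $s\geq1$ contains a lattice translate of $(s-1)\D$.

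Write $S_s=S_{s\D}$, and say that its elements have {\it degree at most $s$}. For a closed set $Y\subseteq\T^n$ let $I_Y(s)\subseteq S_s$ be the subspace vanishing on $Y$, and let $H_Y(s)$ be its codimension.

\begin{Lem}\label{L:growth}
Let $Y\subseteq\T^n$ be a non-empty closed set whose components all have dimension at least $k\geq1$. Then
$$H_Y(s)\leq C\,(s/s')^k\,H_Y(s')\quad\text{for }1\leq s\leq s'.$$
If $Y$ has pure dimension $k$, then $H_Y(s)\leq Cs^k\deg Y$ for $s\geq1$, and $\deg Y\geq\delta_k$.
\end{Lem}

\begin{proof}
Let $V$ be irreducible of dimension $l$. Choose $l$ of the $t_i$ that are algebraically independent on $V$, and extend their lexicographic valuation to $K(V)$. We get a valuation $\nu$ with value group isomorphic to $\Z^l$ and residue field $K$. The dimension of a finite-dimensional subspace of $K(V)$ equals the number of values of $\nu$ on its non-zero elements.

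The map $u\mapsto\nu(t^u)$ is a surjection $\pi$ of $\Z^n$ onto a lattice of rank $l$, and $H_V(s)\geq|\pi(s\D\cap\Z^n)|$. Letting $s\to\infty$ gives $\deg V\geq\delta_l$.

Now order the components of $Y$. For a component $V$, let $P(s)$ be the set of values of $\nu$ on those polynomials in $S_s$ that vanish on the preceding components but not on $V$. Then $H_Y(s)$ is the sum of $|P(s)|$ over all components.

The set $P(s)$ lies in the set $A$ of values of $\nu$ on $S_s|_V$. The latter spans $\R^l$ affinely, since $1,t_1,\dots,t_n\in S_s$. Take a simplex of largest volume with vertices in $A$, and let $\Lambda$ be the lattice generated by its edges. The barycentric coordinates of the points of $A$ lie in $[-1,1]$, so a coset of $\Lambda$ contains at most $3^n$ of these points. Thus $P(s)$ meets at least $3^{-n}|P(s)|$ cosets.

Let $m\geq1$ be an integer. Adding any $m-1$ vertices of the simplex to a point of $P(s)$ gives a point of $P(ms)$. There are $\binom{m-1+l}{l}\geq m^k/k!$ distinct sums of $m-1$ vertices, all congruent modulo $\Lambda$. Hence $|P(ms)|\geq 3^{-n}m^k|P(s)|/k!$. Taking $m=\lfloor s'/s\rfloor$ proves the first inequality. Letting $s'\to\infty$ proves the second.
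\end{proof}

The next lemma turns a small Hilbert function into equations.

\begin{Lem}\label{L:equations}
Let $1\leq k<n$, and let $Y\subseteq\T^n$ be a non-empty closed set with
\begin{equation}\label{e:small}
H_Y(s)\leq(s/n)^{k+1}\omega_1\cdots\omega_{k+1}.
\end{equation}
Let $X$ be the zero set of $I_Y(s)$. Let $X_0\subseteq X$ be the set where the differentials of the elements of $I_Y(s)$ span a space of dimension less than $n-k$. Then $\dim X\leq k$ and $\dim X_0\leq k-1$. If $Y$ has pure dimension $k$, then $X=Y$.
\end{Lem}

\begin{proof}
A general $(k+1)$-dimensional space of linear forms has a basis $y=(y_1,\dots,y_{k+1})$ in which $y_i$ involves only $t_i,\dots,t_n$. Then $y_i$ has degree at most $1/\omega_i$. So the monomials $y^\alpha$ with $0\leq\alpha_i\leq s\omega_i/n$ lie in $S_s$, and there are more than $H_Y(s)$ of them. Some non-zero combination $G(y)$ of them belongs to $I_Y(s)$. Every factor of $G$ is a combination of the same monomials, so we may take $G$ square-free.

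A general projection $y$ is dominant on a variety of dimension greater than $k$. Therefore $\dim X\leq k$.

Let $X_1$ be a $k$-dimensional component of $X$. For general $y$ its image is dense in a component of $\{G=0\}$, so $d(G(y))\neq0$ at the generic point of $X_1$. Thus the span of the differentials of $I_Y(s)$ in $K(X_1)^n$ meets the span of $dy_1,\dots,dy_{k+1}$ non-trivially for general $y$. It follows that its dimension is at least $n-k$, and so $X_1\not\subseteq X_0$.

Finally, let $Y$ have pure dimension $k$, and let $a\notin Y$. For general $y$ the closure of $y(Y)$ is a hypersurface that avoids $y(a)$. Its equation is a factor of $G$, and gives an element of $I_Y(s)$ not vanishing at $a$.
\end{proof}

\section{Some algebra in characteristic $p$}\label{S:charp}

After multiplication by monomials we may assume $f_i\in S_{d_i+1}$. Put $D_i=d_i+2$, and let $U_i\subseteq S_{D_i}$ be the span of the polynomials $f_l,t_1f_l,\dots,t_nf_l$ with $l\geq i$. Then $U_1\supseteq\dots\supseteq U_n$, and each $U_i$ defines an immersion outside its zero set. By Krull's theorem,
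\begin{equation}\label{e:dim}
\text{the zero set of $U_i$ has dimension at most $i-1$ at each point of $Z_f$.}
\end{equation}
Here is our main tool. In this section $\rho$ is any positive number.

\begin{Th}\label{T:tool}
Let $\G\subseteq Z_f$ be an Euler--Jacobi set of degree $\rho$, and let $s\geq0$.
\begin{enumerate}
\item Let $0\leq k\leq n$. If the zero set of $I_\G(s)$ has dimension at most $k$ at each point of $\G$, then
$$\rho\leq(n-k)s+D_1+\dots+D_k.$$
\item Let $1\leq k\leq n$, and let $h_1,\dots,h_{n-k}\in I_\G(s)$ have independent differentials at each point of $\G$. If $V$ is a component of their zero set that meets $\G$, then
$$|\G\cap V|\geq\big(\rho-(n-k)s-D_1-\dots-D_{k-1}\big)\,D_1\cdots D_{k-1}\deg V.$$
\end{enumerate}
\end{Th}

In (1), choose general $h_1,\dots,h_{n-k}\in I_\G(s)$. Their zero set has dimension at most $k$ at the points of $\G$, and we will use nothing else about $I_\G(s)$.

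If $K$ has characteristic zero, then $\G$, $V$, the $c_a$, the $f_i$ and the $h_i$ are defined over a finitely generated subring. Reduction at a general closed point of its spectrum preserves all the hypotheses, the geometric integrality of $V$, and the number $|\G\cap V|$. By generic flatness it also preserves $\deg V$. So we may assume that $K$ has characteristic $p>0$.

For a power $q$ of $p$, let $\m_a^{[q]}$ be the ideal generated by the $q$-th powers of the functions vanishing at $a$. Put
$$A_q=\prod_{a\in\G}\cO_{\T^n,a}/\m_a^{[q]}.$$

\begin{Lem}\label{L:trace}
Let $J$ be an ideal whose zero set has dimension at most $l$ at each point of $\G$, where $0\leq l\leq n$. Suppose that for infinitely many $q$ there is a polynomial $\psi$ of degree at most $\sigma q+O(1)$ such that $\psi\neq0$ and $J\psi=0$ in $A_q$. Then $\rho\leq\sigma+D_1+\dots+D_l$.
\end{Lem}

\begin{proof}
By \eqref{e:dim}, general $F_l\in U_l,\dots,F_1\in U_1$ cut the zero set of $J$ down to dimension zero near $\G$. We have $F_i^q=0$ in $A_q$. Multiply $\psi$ by a maximal monomial in the $F_i$ that keeps it non-zero. The product is annihilated by all the $F_i$, so we are reduced to the case $l=0$.

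Now $\psi$ is annihilated by $\prod_a\m_a^N$, with $N$ independent of $q$. The ideal $\psi A_q$ contains the socle of one of the factors of $A_q$, say the factor at $a$. So after multiplying $\psi$ by a polynomial of bounded degree we may assume that
$$\psi\equiv\prod_{i=1}^n(t_i-a_i)^{q-1}\pmod{\m_a^{[q]}},\qquad\psi\in\m_b^{[q]}\ \text{ for }b\in\G-\{a\}.$$
Consider the trace of Frobenius
$$T\Big(\sum_u\gamma_ut^u\Big)=\sum_{u\in q\Z^n}\gamma_u^{1/q}\,t^{u/q}.$$
It is additive and satisfies $T(g^qh)=g\,T(h)$, so it maps $\m_b^{[q]}$ into $\m_b$ for every $b$. It maps $\prod(t_i-a_i)^{q-1}$ to a non-zero constant. Hence for any monomial $t^u$, the polynomial $T(t^u\psi)$ vanishes on $\G-\{a\}$ but not at $a$.

Let $Q=\rho\D+v$ be the polytope in the definition of an Euler--Jacobi set, and let $u$ be a lattice point nearest to $qv$. Then $T(t^u\psi)$ is supported in $(\sigma+O(1/q))\D+v$. If $\sigma<\rho$, this lies in $Q^\circ$ for large $q$, which contradicts the relation on $\G$.
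\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:tool}]
For (1), apply the lemma with $J=(h_1,\dots,h_{n-k})$ to a maximal monomial in the $h_i$ that is non-zero in $A_q$.

For (2), put $r=|\G\cap V|$, $\rho'=\rho-(n-k)s$ and $D=D_1+\dots+D_{k-1}$. We may assume $\rho'>D$.

\step{Step 1: Restriction to $V$.}
The zero set of the $h_i$ is smooth of dimension $k$ along $\G$. Choose a polynomial $c$ that vanishes on its components other than $V$, and at no point of $\G\cap V$. Multiplication by $c\,(h_1\cdots h_{n-k})^{q-1}$ embeds
$$B_q=\prod_{a\in\G\cap V}\cO_{V,a}/\m_a^{[q]}$$
into $A_q$. So Lemma~\ref{L:trace} holds with $B_q$ and $\rho'$ in place of $A_q$ and $\rho$.

\step{Step 2: Good points.}
Call $a\in\G\cap V$ {\it good} if for each $1\leq i<k$ the differentials of $U_i$ span a space of dimension at least $k-i$ on $T_aV$. Otherwise call it {\it bad}.

At a bad point there are an index $i$ and local coordinates $z_1,\dots,z_k$ on $V$ with $U_i\subseteq(z_1,\dots,z_{k-i-1})+\m_a^2$. Give the first $k-i-1$ coordinates weight $2$ and the others weight $1$. A product of one element from each of $U_1,\dots,U_{k-1}$ has weighted order at least $2(k-i)+(i-1)=2k-i-1$, and this is the weight of $z_1\cdots z_k$. Therefore
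\begin{equation}\label{e:bad}
\m_a\,(U_1\cdots U_{k-1})^{q-1}\subseteq\m_a^{[q]}\quad\text{in $\cO_{V,a}$, for every bad point $a$.}
\end{equation}

We claim that a good point exists. If not, then $U_{k-1}^q\cdots U_1^q=0$ in $B_q$. Form this product one factor at a time from the left, and take a non-zero element $\psi$ of the last non-zero partial product. If the next factor is $U_l$, then $U_l\psi=0$, and $\psi$ has degree at most $q(D_l+\dots+D_{k-1})$. The same $l$ occurs for infinitely many $q$. By \eqref{e:dim} and Lemma~\ref{L:trace} we get $\rho'\leq D$, a contradiction.

\step{Step 3: A flag.}
Put $V_k=V$. For $i=k-1,\dots,1$ choose a general $F_i\in U_i$, and let $V_i$ be the closure of the part of $V_{i+1}\cap\{F_i=0\}$ outside the zero set of $U_i$. By Bertini's theorems \cite[Th\'eor\`eme 6.3]{Jo} this part is irreducible and generically reduced. By \eqref{e:dim} no other component of $V_{i+1}\cap\{F_i=0\}$ meets $\G$. Since complete intersections have no embedded components, each $a\in\G\cap V$ lies on $V_i$, and
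\begin{equation}\label{e:local}
\cO_{V_i,a}=\cO_{V,a}/(F_i,\dots,F_{k-1}).
\end{equation}
The generality of the $F_i$ has two more consequences. They are part of a system of local coordinates on $V$ at every good point. Also, by \eqref{e:dim} some $F_k\in U_k$ does not vanish identically on $V$, and we may assume that it does not vanish identically on the curve $V_1$.

Fix a good point $a_0$. For a non-zero function $g$ on $V$, let $\nu_{k-1}$ be its order along $V_{k-1}$. Divide $g$ by $F_{k-1}^{\nu_{k-1}}$, restrict to $V_{k-1}$, and continue. We obtain integers $\nu_{k-1},\dots,\nu_1$ and a non-zero function $\lc(g)$ on $V_1$. Let $\nu_0$ be the order of $\lc(g)$ at $a_0$, and put $\nu(g)=(\nu_1,\dots,\nu_{k-1};\nu_0)$. If $g$ is a Laurent polynomial, then by \eqref{e:local} the function $\lc(g)$ is regular at each $a\in\G\cap V$, and in $\cO_{V,a}$
\begin{equation}\label{e:lc}
g\equiv\lc(g)\,F_1^{\nu_1}\cdots F_{k-1}^{\nu_{k-1}}\pmod{F_1^{\nu_1+1},\dots,F_{k-1}^{\nu_{k-1}+1}}.
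\end{equation}

\step{Step 4: The Newton--Okounkov body.}
Let $\cN\subset\R_{\geq0}^{k-1}\times\R_{\geq0}$ be the closed convex hull of the points $\nu(g)/m$, where $m$ is a positive integer and $0\neq g\in S_m|_V$. The pairs $(m,\nu(g))$ generate the group $\Z^{k+1}$. We use two standard facts \cite{KK,LM}. First, $\cN$ is a convex body of volume $\deg V/k!$. Second, if $L$ is a compact subset of $\cN^\circ$ and $m$ is large, then every lattice point of $mL$ is a value of $\nu$ on $S_m|_V$.

Let $\cN'$ be the projection of $\cN$ to $\R^{k-1}$, and let $\phi(\beta)$ be the length of the fiber over $\beta\in\cN'$. The function $\phi$ is concave. The powers of the $F_i$ show that $\cN'$ contains $0$ and the points $\mathbf e_i/D_i$, where the $\mathbf e_i$ are the standard basis vectors. We also have
\begin{equation}\label{e:zero}
\phi(0)\geq r/D_k.
\end{equation}
Indeed, let $u_1,\dots,u_r$ be polynomials that restrict to a basis of the functions on $\G\cap V$. The $Nr$ products $u_bF_k^l$ with $0\leq l<N$ are independent on $V_1$: divide a relation by the least power of $F_k$ occurring in it, and evaluate on $\G\cap V$. So some combination of them, of degree at most $ND_k+O(1)$, is non-zero on $V_1$ and has order at least $Nr-1$ at $a_0$. Letting $N\to\infty$ gives \eqref{e:zero}.

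\step{Step 5: A short fiber.}
Fix $\tau$ with $D<\tau<\rho'$. The point $\beta^*=(1/\tau,\dots,1/\tau)$ lies in the interior of $\cN'$. We claim that
\begin{equation}\label{e:short}
\tau\,\phi(\beta^*)\leq r.
\end{equation}
Suppose not. Take $N$ large and $m=\lfloor N\tau\rfloor$. By the second fact in Step 4, $\nu$ takes more than $r(N+1)$ values of the form $(N,\dots,N;*)$ on $S_m|_V$. The corresponding functions $\lc$ are linearly independent. Hence there is $g\in S_m$ with $\nu_1(g)=\dots=\nu_{k-1}(g)=N$ such that $\lc(g)$ has order greater than $N$ at every good point.

Let $M>N$ be the least of these orders. Put
$$l=\lfloor(q-1)/M\rfloor,\qquad\psi=g^l\,(F_1\cdots F_{k-1})^{q-1-lN}.$$
The degree of $\psi$ is at most $lN\tau+(q-1-lN)D\leq\tau q$. By \eqref{e:lc},
$$\psi=\lc(g)^l\,(F_1\cdots F_{k-1})^{q-1}\quad\text{in }B_q.$$
Note that $q-M\leq lM\leq q-1$. So $\psi$ is non-zero at a good point where the order $M$ is attained, and it is annihilated by $\m_a^M$ at every good point $a$. At a bad point it is annihilated by $\m_a$, by \eqref{e:bad}. Lemma~\ref{L:trace}, applied to the ideal $\prod_a\m_a^M$, gives $\rho'\leq\tau$. This contradiction proves \eqref{e:short}.

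\step{Step 6: A supporting hyperplane.}
Choose an affine function $\ell$ with $\ell\geq\phi$ on $\cN'$ and $\ell(\beta^*)=\phi(\beta^*)$. Put $y=\ell(0)$. By \eqref{e:zero} we have $y\geq r/D_k>0$. Since $\ell(\mathbf e_i/D_i)\geq0$, we can write
$$\ell(\beta)=y\Big(1-\sum_{i<k}(D_i-x_i)\beta_i\Big)\quad\text{with }x_i\geq0.$$
Let $x=\sum x_i$ and $\eta=\tau-D>0$. Then \eqref{e:short} reads $y(\eta+x)\leq r$. Since $r\leq yD_k$, we get $\eta+x\leq D_k$. In particular $x_i<D_k\leq D_i$ for all $i$. Integrating $\ell$ over the simplex $\{\beta\geq0,\ \ell\geq0\}$, which contains $\cN'$, we obtain
$$\deg V=k!\int_{\cN'}\phi\ \leq\ \frac{y}{\prod_{i<k}(D_i-x_i)}.$$
Consequently
$$\frac{r}{D_1\cdots D_{k-1}\deg V}\geq(\eta+x)\prod_{i<k}\Big(1-\frac{x_i}{D_i}\Big)\geq(\eta+x)\Big(1-\frac{x}{D_k}\Big).$$
The right side equals $\eta+x(D_k-\eta-x)/D_k$, which is at least $\eta$. It remains to let $\tau\to\rho'$.
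\end{proof}

\section{Proof of the sparse Cayley--Bacharach theorem}\label{S:proof}

We will use the following observation. If $\G$ is an Euler--Jacobi set of degree $\rho$ and $g\in S_s$ with $s<\rho$, then
$$\G_g=\{a\in\G:\ g(a)\neq0\}$$
is either empty or an Euler--Jacobi set of degree $\rho-s$, with constants $c_a\,g(a)$.

\begin{proof}[Proof of Theorem~\ref{T:inverse}]
Recall that $\omega_1=1$, and that we may assume $e/\kappa$ exceeds any given constant. For $j=n$ apply Theorem~\ref{T:tool}(2) with $V=\T^n$. So let $j<n$.

Put $b_k=d_k$ for $k<j$ and $b_j=e$. Since $e\geq4n$, we have
\begin{equation}\label{e:margin}
\rho-D_1-\dots-D_{k-1}\geq b_k-2n\geq b_k/2,\qquad1\leq k\leq j.
\end{equation}

\step{Step 1: The Hilbert function of $\G$.}
Let $s_k=b_k/(5n)$, so that $s_1\geq\dots\geq s_j\geq1$. Let $Y_k$ be the union of the components of dimension at least $k$ of the zero set of $I_\G(s_k)$.

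Every $g\in S_{s_k}$ that vanishes on $Y_k$ vanishes on $\G$. Indeed, the zero set of $I_\G(s_k)$ has dimension at most $k-1$ at the points of $\G_g$. If $\G_g$ were non-empty, Theorem~\ref{T:tool}(1) and \eqref{e:margin} would give $b_k/2\leq(n+1)s_k$, which is false. In particular $Y_k$ is non-empty.

For $1\leq s\leq s_k$, Lemma~\ref{L:growth} now gives
$$H_\G(s)\leq H_{Y_k}(s)\leq C(s/s_k)^kH_{Y_k}(s_k)\leq C(s/s_k)^kH_\G(s_k).$$
Use this with $s=s_{k+1}$ for $k=1,\dots,j-1$, and then once more for $k=j$. Since $H_\G(s_1)\leq|\G|$, we obtain from \eqref{e:delta}
$$H_\G(s)\leq\frac{C|\G|\,s^j}{s_1\cdots s_j}\leq C\kappa\,s^j\omega_1\cdots\omega_j\quad\text{for }1\leq s\leq s_j.$$
As $\omega_{j+1}\geq1$, condition \eqref{e:small} holds for $Y=\G$, $k=j$ and $s=C_1\kappa$. Fix this value of $s$.

\step{Step 2: The variety $W$.}
Let $X_0$ be the set from Lemma~\ref{L:equations}, and let $\G'=\G-X_0$. The set $X_0$ has dimension at most $j-1$. It is cut out by $I_\G(s)$ and the maximal minors of the matrices $(t_l\,\partial h_i/\partial t_l)$ with $h_1,\dots,h_{n-j}\in I_\G(s)$. All these polynomials have degree at most $ns$. It follows that
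\begin{equation}\label{e:all}
\text{every $g\in S_{e/4}$ that vanishes on $\G'$ vanishes on $\G$.}
\end{equation}
Indeed, otherwise Theorem~\ref{T:tool}(1), applied to $\G_g\subseteq X_0$, would give $e/2-e/4\leq n^2s$, while $e/\kappa$ is large. In particular $\G'$ is non-empty.

Take general $h_1,\dots,h_{n-j}\in I_\G(s)$, and let $u$ be a general linear combination of the maximal minors of $(t_l\,\partial h_i/\partial t_l)$. Then $\G_u=\G'$, so $\G'$ is an Euler--Jacobi set of degree $\rho-ns$.

Let $W$ be the union of the components of the zero set of the $h_i$ that meet $\G'$. They have dimension $j$, and each point of $\G'$ lies on exactly one of them. Applying Theorem~\ref{T:tool}(2) to $\G'$ and summing over these components, we get
$$|\G|\geq(e-2n-2ns)\,d_1\cdots d_{j-1}\deg W.$$
This is the required inequality.

\step{Step 3: $W$ contains $\G$.}
The last inequality gives $\deg W\leq2\kappa\delta_j$. By Lemma~\ref{L:growth} and \eqref{e:delta}, condition \eqref{e:small} holds for $Y=W$ and $k=j$ in degree $C_2\kappa\leq e/4$. By Lemma~\ref{L:equations}, $W$ is cut out by polynomials of that degree. By \eqref{e:all} they vanish on $\G$.
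\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
(1) There is nothing to prove if $|\G|>e\,d_1\cdots d_{j-1}\delta_j$ or if $e\leq C/w$. In the remaining case apply Theorem~\ref{T:inverse} with $\kappa=1$, and use $\deg W\geq\delta_j$.

For $j=n$, pull the system back by the map $t\mapsto t^N$, where $N$ is invertible in $K$. The preimage of $\G$ consists of $N^n|\G|$ isolated solutions. It is an Euler--Jacobi set of degree $\rho$ for the polytope $N\D$, since $t^u$ sums to zero over each fiber unless $u\in N\Z^n$. Passing to $N\D$ multiplies $\delta_n$ by $N^n$ and $w$ by $N$. Apply \eqref{e:main} and let $N\to\infty$.

(2) Let $\pi$ attain $\delta_j$, and let $Y\cong\T^j$ be the corresponding subtorus. Then $H_Y(s)=|\pi(s\D\cap\Z^n)|$, so $\deg Y=\delta_j$. If $j<n$, Lemmas~\ref{L:growth} and~\ref{L:equations} show that $Y$ is the zero set of $I_Y(C_3)$. Take general $f_{j+1},\dots,f_n\in I_Y(C_3)$. Their zero set has dimension $j$.

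Put $x_i=d_i-1$ for $i<j$ and $x_j=e+2j$, and take generic $f_i\in S_{x_i}$ for $i\leq j$. By the hypotheses, each of $f_1,\dots,f_n$ lies in $S_{d_i-1}$. So after multiplication by a monomial, $f_i$ is supported in any prescribed translate of $d_i\D$. The system has finitely many solutions. Let $\G$ be the set of those on $Y$.

The Newton polytope $P_i$ of $f_i|_Y$ is the convex hull of $\pi(x_i\D\cap\Z^n)$. Since $\D\supseteq[-1,1]^n$, we have
$$(x_i-1)\,\pi\D\subseteq P_i\subseteq x_i\,\pi\D.$$
By Bernstein's theorem, $0<|\G|\leq x_1\cdots x_j\delta_j\leq(e+2j)\,d_1\cdots d_{j-1}\delta_j$. Also $P_1+\dots+P_j\supseteq(\rho+1)\pi\D$. By the toric Euler--Jacobi theorem on $Y$, the set $\G$ is an Euler--Jacobi set of degree $\rho+1$. So it carries a relation on the interior of every translate of $\rho\D$.
\end{proof}

\section{Some geometry of curves}

We return to the original lattice polytope $\D$ and take $K=\C$ and $n\geq2$. The number $\delta_{n-1}$ can be read off from the zonotope considered in \cite[Section~6]{So1}. For each facet $F$ of $\D$, let $n_F$ be the outer normal whose length is the volume of $F$. Then
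$$\delta_{n-1}=\frac{(n-1)!}{2}\ \min_{0\neq v\in\Z^n}\ \sum_F|\langle n_F,v\rangle|.$$
For $n=2$ this is the lattice width, which is known to govern the gonality of curves with a given Newton polygon \cite{CC,Ka}. Our theorem gives an asymptotic version in every dimension.

\begin{Cor}
Let $Y\subset\T^n$ be the curve defined by a system $f_1=\dots=f_{n-1}=0$ with Newton polytope $\D$ that is nondegenerate in the sense of \cite{Kh2}. Then the gonality of $Y$ lies between $(1-C/w)\,\delta_{n-1}$ and $\delta_{n-1}$.
\end{Cor}

\begin{proof}
We use the following facts from \cite{Kh2}. The curve $Y$ is smooth and irreducible. The residue $\theta$ of the form $dt_1\wedge\dots\wedge dt_n/(t_1\cdots t_nf_1\cdots f_{n-1})$ has no zeroes on $Y$. For $h\in S_{((n-1)\D)^\circ}$ the form $h\theta$ is holomorphic on the smooth compactification of $Y$. Moreover, the Koszul complex on the toric variety of $\D$ shows that the elements of $S_\D$ vanishing on $Y$ are the linear combinations of the $f_i$.

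If $v$ attains the minimum above, then $t^v$ has degree $\delta_{n-1}$ on $Y$, by Bernstein's theorem. This is the upper bound.

Let $\G$ be a general fiber of a map of least degree to $\Pp^1$. The traces of the forms $h\theta$ vanish, so $\G$ is an Euler--Jacobi set of degree $n-1$. We may assume that $w$ is large. Then by \eqref{e:box} and \eqref{e:delta}, taken before rescaling,
$$|\D\cap\Z^n|\geq\omega_1\cdots\omega_n\geq w\,\delta_{n-1}/C>|\G|+n-1.$$
So some $f_n\in S_\D$ vanishes on $\G$ but not on $Y$, and hence $\G\subseteq Z_f$. Now apply Theorem~\ref{T:main} with $j=n-1$ and $e=d_1=\dots=d_n=1$.
\end{proof}

\end{document}
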